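\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,height=220mm,width=150mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\rank{\mathrm{rank}\,}
\def\bbR{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Boundedness Criterion for Multilinear
Fractional Integrals on Mixed-Norm Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [T. Chen and W. Sun, arXiv:1902.04527], the multilinear fractional integral
of Kenig and Stein was extended to a linear operator on the mixed-norm Lebesgue
space $L^{\vec p}$, and all indices for which this operator maps $L^{\vec p}$
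into $L^q$ were determined. In this paper, we give a short proof of that theorem,
with every endpoint included. The sufficiency follows, without division into
cases, from one estimate for averages over cubes, which is applied to both
functions in the dual inequality. The necessity follows by testing on sums of
indicator functions of boxes. Only the inequalities of H\"older, Minkowski and
Young and the diagonal case of the Marcinkiewicz theorem are used.
\end{abstract}

\section{Introduction and the Main Results}

Multilinear fractional integrals generalize the Riesz potential to products of
functions. Let $A=(A_{i,j})_{1\le i,j\le m+1}$ be a real matrix made of
$n\times n$ blocks. For a function $f$ on $\bbR^{(m+1)n}$, set
\[
  T_{\lambda}f(x_{m+1})=\int_{\bbR^{mn}}
  \frac{f(Ax)}{(|x_1|+\ldots+|x_m|)^{\lambda}}\,dx_1\ldots dx_m,
\]
where $x$ is the column vector with components $x_1,\ldots,x_{m+1}\in\bbR^n$.
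Kenig and Stein \cite{KS} considered the case $f=f_1\otimes\ldots\otimes f_{m+1}$.
Under invertibility assumptions on $A$ and several of its submatrices, they obtained
the bound $L^{p_1}\times\ldots\times L^{p_{m+1}}\to L^q$ for
$1<p_k\le\infty$, $0<q<\infty$, $0<\lambda<mn$ and
\begin{equation}\label{eq:homo}
  \frac1{p_1}+\ldots+\frac1{p_{m+1}}=\frac1q+\frac{mn-\lambda}{n}.
\end{equation}

Such tensor products belong to the mixed-norm space $L^{\vec p}$ of Benedek and
Panzone \cite{BP}, where $\vec p=(p_1,\ldots,p_{m+1})$ and
\[
  \|f\|_{L^{\vec p}}=\Big\|\ldots\big\|\,\|f\|_{L^{p_1}_{x_1}}\big\|_{L^{p_2}_{x_2}}
  \ldots\Big\|_{L^{p_{m+1}}_{x_{m+1}}}.
\]
For Riesz potentials between mixed-norm spaces, see \cite{AB,BP,CS2}.
Chen and Sun \cite{CS} found when $T_\lambda$ is bounded on the whole of
$L^{\vec p}$. To state their result, put $r_{m+2}=0$ and
\[
  r_k=\rank (A_{i,m+1})_{k\le i\le m+1},\qquad 2\le k\le m+1,
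\]
and let $k_1<\ldots<k_\nu$ be the indices $k\in\{2,\ldots,m+1\}$ with $r_k>r_{k+1}$.

\begin{Theorem}[{\cite[Theorem 1.1]{CS}}]\label{thm:main}
Assume that $A$ and $B:=(A_{i,j})_{2\le i\le m+1,\,1\le j\le m}$ are invertible, and
that $1\le p_1,\ldots,p_{m+1}\le\infty$, $0<q\le\infty$ and $0<\lambda<mn$ are related
by \eqref{eq:homo}. Then $T_\lambda$ maps $L^{\vec p}$ boundedly into $L^q(\bbR^n)$
if and only if both of the following hold.
\begin{enumerate}
\item $r_2=n$.
\item $1<p_k<\infty$ for some $k\ge2$ and, with $k_0=\max\{k\ge 2:\,p_k>1\}$,
\[
  \min_{1\le l\le\nu}p_{k_l}<q\qquad\text{and}\qquad
  \max_{0\le l\le\nu}p_{k_l}\le q<p_1 .
\]
\end{enumerate}
\end{Theorem}

The only earlier proof known to us is the one in \cite{CS}. It first treats a class
of Riesz potentials, and then splits the sufficiency into nine subcases. It relies on
the Hardy--Littlewood--Sobolev inequality, the maximal function, rearrangements of the
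order of integration and real interpolation of vector-valued spaces.
The proof in this paper needs none of these.

It rests on two observations. First, the pairing of $T_\lambda f$ with
$h\in L^{q'}$ is an integral over scales $\rho>0$. After one exponent of $f$ is raised
slightly, the integrand is bounded by a product $\alpha(\rho)\beta(2\rho)$, where
$\alpha$ depends only on $f$ and $\beta$ only on $h$. One lemma shows that
$\alpha\in L^q(d\rho/\rho)$ and that $\beta\in L^{q'}(d\rho/\rho)$.
Second, every necessary condition can be read off from a sum of $L$ translates or
dilates of a box, whose mixed norm is a power of $L$. No duality is needed for this,
so $q<1$ requires no separate argument.

Several ingredients are borrowed. The change of variables in Lemma~\ref{Lm:model} is
a condensed form of the reductions in \cite{CS}, and the test with translates is
H\"ormander's argument \cite{Ho}, also used there. The integral over scales is the
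layer cake formula, as in \cite[\S4.3]{LL}. In one variable, Lemma~\ref{Lm:average} is
the real-variable form of an inequality of Hardy and Littlewood \cite{HL}, and its
proof by interpolation goes back to Flett \cite{Fl}; similar weak type arguments
occur in \cite{CS}. We pass to several variables one coordinate at a time, as
Johnsen and Sickel \cite{JS} do for Nikol'skij's inequality. Thus
Lemma~\ref{Lm:average} is a mixed-norm embedding of Jawerth type \cite{Ja}, and its
second use plays the role of Franke's embedding \cite{Fr}. A condition similar to its
hypothesis appears in \cite[Theorem 1.2]{CS2}. Our contribution is the reduction of
Theorem~\ref{thm:main} to this one estimate, together with the short proof of the necessity.

The theorem on Riesz potentials, which is a step of the proof in \cite{CS}, now becomes a
consequence. For an $mn\times n$ matrix $D$ with $n\times n$ blocks
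$D_2,\ldots,D_{m+1}$, let
\[
  J_{\lambda,D}F(x)=\int_{\bbR^{mn}}\frac{F(y)}{|Dx-y|^{\lambda}}\,dy,\qquad x\in\bbR^n.
\]

\begin{Corollary}[{\cite[Theorem 1.2]{CS}}]\label{Co:Riesz}
Let $1\le p_2,\ldots,p_{m+1}\le\infty$, $0<q\le\infty$ and $0<\lambda<mn$. Then
$J_{\lambda,D}$ maps $L^{(p_2,\ldots,p_{m+1})}$ boundedly into $L^q$ if and only if
\eqref{eq:homo}, {\rm(i)} and {\rm(ii)} hold with $p_1=\infty$ and $A_{k,m+1}=D_k$.
\end{Corollary}

Section 2 contains the estimate for averages and the test functions.
Theorem~\ref{thm:main} is proved in Section 3, and Corollary~\ref{Co:Riesz} in Section 4.

\section{Preliminary Results}

Since all kernels are positive, it suffices to estimate non-negative functions.
Since all norms on $\bbR^d$ are equivalent, we let $|z|=\max_l|z_l|$ from now on.
For $\vec a\in[1,\infty]^d$, $\|g\|_{\vec a}$ denotes the mixed norm on $\bbR^d$ with
exponent $a_l$ in the scalar variable $z_l$, taken in the order $z_1,\ldots,z_d$.
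The norm of a product of functions of disjoint sets of variables is the product of
their norms. Primes on exponents denote conjugate exponents. Constants implied by
$\lesssim$ and $\approx$ never depend on the functions or on the parameters $\rho$ and $L$ below.

\subsection{Averages over Cubes}

We use the Marcinkiewicz theorem in the following form \cite[Theorem 1.3.2]{Gr}.

\begin{Proposition}\label{prop:M}
Let $1<a<b\le\infty$. A sublinear operator between functions on two $\sigma$-finite
measure spaces which is of weak types $(1,1)$ and $(b,b)$ is bounded from $L^a$ to $L^a$.
Here weak type $(\infty,\infty)$ means boundedness from $L^\infty$ to $L^\infty$.
\end{Proposition}

For $g$ on $\bbR^d$ and $\rho>0$, put
\[
  M_\rho g(z)=\frac1{(2\rho)^{d}}\int_{|u-z|<\rho}g(u)\,du,
\]
and write $L^w_*=L^w((0,\infty),d\rho/\rho)$.

\begin{Lemma}\label{Lm:average}
Let $1\le a_l\le b_l\le\infty$ for $1\le l\le d$, and let $1<w<\infty$. Suppose that for some $i$,
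\[
  1<a_i<b_i\qquad\text{and}\qquad a_l\le w\quad\text{for all } l\ge i .
\]
Then, with $\sigma=\sum_{l=1}^d(1/a_l-1/b_l)$,
\[
  \big\|\,\rho^{\sigma}\|M_\rho g\|_{\vec b}\,\big\|_{L^w_*}\lesssim\|g\|_{\vec a}.
\]
\end{Lemma}

\begin{proof}
First let $d=1$, and drop the subscripts. Young's inequality gives
\begin{equation}\label{eq:young}
  \|M_\rho g\|_b\le\rho^{1/b-1/r}\|g\|_r,\qquad 1\le r\le b.
\end{equation}
So the sublinear operator $Sg(\rho)=\rho^{-1/b}\|M_\rho g\|_b$ satisfies
$Sg(\rho)\le\rho^{-1/r}\|g\|_r$. Hence it is of weak type $(r,r)$ for $r=1$ and $r=b$,
with Lebesgue measure on $(0,\infty)$. By Proposition~\ref{prop:M},
\[
  \int_0^\infty\big(\rho^{1/a-1/b}\|M_\rho g\|_b\big)^a\,\frac{d\rho}{\rho}
  =\|Sg\|_a^a\lesssim\|g\|_a^a .
\]
This is the bound in $L^a_*$, and \eqref{eq:young} with $r=a$ is the bound in
$L^\infty_*$. Together they give the bound in $L^w_*$, since $w\ge a$.

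In general, $M_\rho$ is the product of the commuting averages $M^l_\rho$ in the single
variables $z_l$. For any function $G\ge0$ and any mixed norm $\|\cdot\|$ in the
variables $z_1,\ldots,z_{l-1}$, Minkowski's inequality gives
\begin{equation}\label{eq:mink}
  \|M^l_\rho G\|\le M^l_\rho\|G\|.
\end{equation}
By \eqref{eq:mink} and \eqref{eq:young}, we may delete the factor $M_\rho^l$ and lower
the $l$-th exponent from $b_l$ to $a_l$ at the cost of a factor $\rho^{1/b_l-1/a_l}$,
whatever the other exponents are. Do this for every $l\ne i$, and then use
\eqref{eq:mink} with $l=i$. Writing $\tilde g(z_i,\ldots,z_d)$ for the
$(a_1,\ldots,a_{i-1})$-norm of $g$ in the first $i-1$ variables, we obtain
\[
  \rho^\sigma\|M_\rho g\|_{\vec b}\le
  \Big\|\,\rho^{1/a_i-1/b_i}\|M^i_\rho\tilde g\|_{L^{b_i}_{z_i}}\Big\|_{(a_{i+1},\ldots,a_d)} .
\]
Take the $L^w_*$ norm. As $a_{i+1},\ldots,a_d\le w$, Minkowski's inequality moves this
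norm inside the $(a_{i+1},\ldots,a_d)$-norm. It remains to apply the case $d=1$ in the
variable $z_i$.
\end{proof}

\subsection{Test Functions}

\begin{Lemma}\label{Lm:test}
Let $\vec a\in[1,\infty]^d$, and let $1\le i\le d$ be such that $a_l=1$ for all $l>i$.
Let $\rho_1,\ldots,\rho_L$ be distinct integer powers of $2$, and let
$\varepsilon=\min_j\rho_j$. Then the functions
\[
  \phi_j(z)=\prod_{l\le i}\rho_j^{-1/a_l}\chi^{}_{[\rho_j,2\rho_j)}(z_l)
  \prod_{l>i}\varepsilon^{-1}\chi^{}_{[0,\varepsilon)}(z_l)
\]
vanish outside $[0,2\rho_j]^d$ and satisfy
\[
  \int_{\bbR^d}\phi_j=\rho_j^{\,\sum_{l=1}^d1/a_l'},\qquad
  \Big\|\sum_{j=1}^L\phi_j\Big\|_{\vec a}=L^{1/a_i}.
\]
\end{Lemma}

\begin{proof}
Only the last identity needs comment. The second product does not depend on $j$ and has
norm $1$. For each $z_i$, at most one of the first products is non-zero. So the norm of their sum
in $z_1,\ldots,z_{i-1}$ is $\sum_j\rho_j^{-1/a_i}\chi^{}_{[\rho_j,2\rho_j)}(z_i)$, whose
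$L^{a_i}$ norm is $L^{1/a_i}$.
\end{proof}

\section{Boundedness of the Fractional Integrals}

Let $N=mn$. We write points of $\bbR^{(m+1)n}$ as $(x,y)$ with $x\in\bbR^n$ and
$y=(y_1,\ldots,y_N)\in\bbR^N$. Split $\{1,\ldots,N\}$ into consecutive blocks
$\Delta_2,\ldots,\Delta_{m+1}$ of length $n$, and put $s_l=p_k$ for $l\in\Delta_k$. Then
$\|f\|_{L^{\vec p}}=\big\|\,\|f\|_{L^{p_1}_x}\big\|_{\vec s}$, and \eqref{eq:homo} reads
\begin{equation}\label{eq:lambda}
  \lambda=\frac nq-\frac n{p_1}+\sum_{l=1}^N\frac1{s_l'} .
\end{equation}

Write $A=\begin{pmatrix}A_1&A_2\\B&D\end{pmatrix}$, where $D=(A_{k,m+1})_{2\le k\le m+1}$ is
an $N\times n$ matrix. Let $P=\{l_1<\ldots<l_r\}$ be the set of those $l$ for which the
$l$-th row of $D$ is not in the span of the rows below it. The block $\Delta_k$ contains
$r_k-r_{k+1}$ elements of $P$. Hence
\begin{equation}\label{eq:P}
  r=r_2\qquad\text{and}\qquad\{s_l:\,l\in P\}=\{p_{k_1},\ldots,p_{k_\nu}\}.
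\end{equation}
Define $E:\bbR^n\to\bbR^N$ on the standard basis by $Ee_j=e_{l_j}$ for $j\le r$ and $Ee_j=0$ for
$j>r$, and set
\[
  Kf(x)=\int_{\bbR^N}\frac{f(x,y)}{|y-Ex|^{\lambda}}\,dy .
\]

\begin{Lemma}\label{Lm:model}
$T_\lambda$ is bounded from $L^{\vec p}$ to $L^q$ if and only if $K$ is.
\end{Lemma}

\begin{proof}
From each row of $D$ with index outside $P$, subtract its expression in terms of the rows below it.
This gives an upper triangular matrix $U$ with unit diagonal such that $UD$ retains the rows
with index in $P$ and has zeros elsewhere. The retained rows are linearly independent, so $UDV=E$
for some invertible $n\times n$ matrix $V$. We have
\[
  T_\lambda f(Vx)\approx\int_{\bbR^N}\frac{f(A_1z+A_2Vx,\,Bz+DVx)}{|z|^\lambda}\,dz .
\]
Substitute $y=U(Bz+DVx)=UBz+Ex$. Since $|z|\approx|y-Ex|$, we get
$T_\lambda f(Vx)\approx Kg(x)$, where
\[
  g(x,y)=f\big((A_2-A_1B^{-1}D)Vx+A_1B^{-1}U^{-1}y,\ U^{-1}y\big).
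\]
The Schur complement $A_2-A_1B^{-1}D$ is invertible because $A$ and $B$ are. So $f\mapsto g$ is a
bijection, and the $L^{p_1}_x$ norm of $g(x,y)$ is a fixed multiple of that of $f(x,U^{-1}y)$.
As $U^{-1}$ is upper triangular with unit diagonal, it acts as a translation in each of the
successive norms in $y_1,\ldots,y_N$. Hence $\|g\|_{L^{\vec p}}\approx\|f\|_{L^{\vec p}}$.
\end{proof}

Let $k_0$ be the largest $k\ge2$ with $p_k>1$, and let $k_0=1$ if there is no such $k$.
Consider the conditions
\begin{itemize}
\item[(a)] $q<p_1$;
\item[(b)] $p_{k_0}\le q$;
\item[(c)] $r=n$, and $s_l\le q$ for all $l\in P$;
\item[(d)] $s_l<q$ for some $l\in P$.
\end{itemize}
Note that (a) and (b) force $k_0\ge2$ and $1<p_{k_0}\le q<\infty$. By \eqref{eq:P}, conditions
(a)--(d) are therefore equivalent to (i) and (ii). So we have to show that $K$ is bounded if and only
if (a)--(d) hold.

When $r=n$, we write $\bar y=(y_l)_{l\in P}\in\bbR^n$ and $\tilde y=(y_l)_{l\notin P}$ (absent if $m=1$), so that
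\begin{equation}\label{eq:split}
  |y-Ex|=\max\{|\bar y-x|,\,|\tilde y|\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}: The Necessity}

Suppose that $K$ is bounded. In each step we construct a function $f$ depending on an integer $L$,
and let $L\to\infty$ in $\|Kf\|_q\lesssim\|f\|_{L^{\vec p}}$.

(a) Assume that $q\ge p_1$. By \eqref{eq:lambda}, $\sum_l1/s_l'\ge\lambda>0$, so there is a last
index $i$ with $s_i>1$. Apply Lemma~\ref{Lm:test} with $\vec a=\vec s$ and $\rho_j=2^j$, and let
$f(x,y)=\chi^{}_{[0,1]^n}(x)\sum_j\phi_j(y)$. For $x\in[0,1]^n$,
\[
  Kf(x)\gtrsim\sum_{j=1}^L\rho_j^{-\lambda}\int\phi_j\ge L .
\]
Thus $L\lesssim L^{1/s_i}$, which is false. Hence $q<p_1$, and in particular $q<\infty$.

(b) Apply Lemma~\ref{Lm:test} in all the variables $(x,y)$, with $\vec a=(p_1,\ldots,p_1,\vec s\,)$,
$i=nk_0$ and $\rho_j=2^j$, and let $f=\sum_j\phi_j$. For $x\in[\rho_j,2\rho_j)^n$, \eqref{eq:lambda} gives
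\[
  Kf(x)\gtrsim\rho_j^{-\lambda}\int\phi_j(x,y)\,dy
  =\rho_j^{-\lambda-n/p_1+\sum_l1/s_l'}=\rho_j^{-n/q}.
\]
These $L$ cubes are disjoint. Hence $L^{1/q}\lesssim L^{1/p_{k_0}}$, that is, $p_{k_0}\le q$.

(c) Fix $1\le j\le n$, and let $f$ be the indicator function of the union of the cubes
\[
  [0,1)^{n+N}+k(e_j,Ee_j),\qquad 0\le k<L .
\]
Then $Kf\ge1$ on each cube $[0,1)^n+ke_j$, so $\|Kf\|_q\ge L^{1/q}$. If $Ee_j=0$, then
$\|f\|_{L^{\vec p}}=L^{1/p_1}$, which contradicts (a). Hence $r=n$. If $Ee_j=e_l$, then
$\|f(\cdot,y)\|_{p_1}$ is the indicator function of a box with side $L$ in the direction $y_l$
and all other sides $1$. So $\|f\|_{L^{\vec p}}=L^{1/s_l}$, and $s_l\le q$.

(d) Assume that $s_l=q$ for all $l\in P$. Let $\vec a\in[1,\infty]^N$ consist of $n$ copies of $p_1$
followed by $(s_l)_{l\notin P}$. By \eqref{eq:lambda},
\[
  \lambda=\frac nq-\frac n{p_1}+\frac n{q'}+\sum_{l\notin P}\frac1{s_l'}=\sum_{l=1}^N\frac1{a_l'} .
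\]
Since $\lambda>0$, there is a last index $i$ with $a_i>1$. Apply Lemma~\ref{Lm:test} with $\rho_j=2^{-j}$, and let
\[
  f(x,y)=\chi^{}_{[0,2]^n}(\bar y)\sum_{j=1}^L\phi_j(\bar y-x,\tilde y).
\]
The $L^{p_1}_x$ norm of the sum does not depend on $\bar y$, so
$\|f\|_{L^{\vec p}}=2^{n/q}L^{1/a_i}$. If $x\in[0,1]^n$, the first factor equals $1$ wherever the sum
is non-zero, and \eqref{eq:split} gives
\[
  Kf(x)\gtrsim\sum_{j=1}^L\rho_j^{-\lambda}\int\phi_j=L .
\]
Thus $L\lesssim L^{1/a_i}$, which is false. In view of (c), this proves (d). \qed

\subsection{Proof of Theorem~\ref{thm:main}: The Sufficiency}

Suppose that (a)--(d) hold. Then $1<q<\infty$, and $t:=p_1'$ satisfies $1\le t<q'<\infty$.

There is an index $i\in\Delta_{k_0}$ such that $i\notin P$ or $s_i<q$. Otherwise $P=\Delta_{k_0}$, since both
sets have $n$ elements, and (d) would fail. Let $\vec b$ be obtained from $\vec s$ by increasing the
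single entry $s_i$. If the increase is small enough, we still have
\begin{equation}\label{eq:b}
  b_l\le q\ \text{ for all } l\in P,\qquad b_l<q\ \text{ for some } l\in P .
\end{equation}

Take non-negative $f\in L^{\vec p}$ and $h\in L^{q'}(\bbR^n)$, and put
\[
  F(y)=\|f(\cdot,y)\|_{p_1},\qquad
  G_\rho(y)=\Big(\int_{|y-Ex|<\rho}h(x)^t\,dx\Big)^{1/t}.
\]
If $|u-y|<\rho$, then $G_\rho(y)\le G_{2\rho}(u)$. Hence $G_\rho\le M_\rho G_{2\rho}$. We use the identity
$v^{-\lambda}=\lambda\int_v^\infty\rho^{-\lambda}\,d\rho/\rho$, H\"older's inequality in $x$, the symmetry of
$M_\rho$, and H\"older's inequality in $y$, to get
\begin{align}
  \int_{\bbR^n}Kf(x)h(x)\,dx
  &\le\lambda\int_0^\infty\rho^{-\lambda}\int_{\bbR^N}F\,G_\rho\,dy\,\frac{d\rho}\rho\nonumber\\
  &\le\lambda\int_0^\infty\rho^{-\lambda}\int_{\bbR^N}(M_\rho F)\,G_{2\rho}\,dy\,\frac{d\rho}\rho\nonumber\\
  &\le\lambda\int_0^\infty\rho^{-\lambda}\,\|M_\rho F\|_{\vec b}\,\|G_{2\rho}\|_{\vec b'}\,\frac{d\rho}\rho .
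  \label{eq:pair}
\end{align}
Define
\begin{align*}
  \alpha(\rho)&=\rho^{\sigma}\|M_\rho F\|_{\vec b},&
  \sigma&=\sum_{l=1}^N\Big(\frac1{s_l}-\frac1{b_l}\Big),\\
  \beta(\rho)&=\rho^{\tau}\|G_\rho\|_{\vec b'},&
  \tau&=\frac n{q'}-\frac nt-\sum_{l=1}^N\frac1{b_l'} .
\end{align*}
By \eqref{eq:lambda}, $\sigma+\tau=n/p_1-n/q-\sum_l1/s_l'=-\lambda$. So the integrand in \eqref{eq:pair} is a
constant multiple of $\alpha(\rho)\beta(2\rho)$, and
\begin{equation}\label{eq:ab}
  \int_{\bbR^n}Kf(x)h(x)\,dx\lesssim\|\alpha\|_{L^q_*}\|\beta\|_{L^{q'}_*}.
\end{equation}

We have $1<s_i<b_i$. For $l\ge i$, the exponent $s_l$ is $p_{k_0}$ or $1$, so $s_l\le q$ by (b).
Lemma~\ref{Lm:average} with $\vec a=\vec s$ and $w=q$ therefore gives
\begin{equation}\label{eq:alpha}
  \|\alpha\|_{L^q_*}\lesssim\|F\|_{\vec s}=\|f\|_{L^{\vec p}}.
\end{equation}

Next, by \eqref{eq:split},
\[
  G_\rho(y)=(2\rho)^{n/t}\big(M_\rho(h^t)(\bar y)\big)^{1/t}\chi^{}_{\{|\tilde y|<\rho\}}.
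\]
The last factor has norm $(2\rho)^{\sum_{l\notin P}1/b_l'}$. Hence, with $\vec c=(b_l'/t)_{l\in P}$ and $w=q'/t>1$,
\[
  \beta(\rho)^t\approx\rho^{\,\sum_{l\in P}(1/w-1/c_l)}\,\|M_\rho(h^t)\|_{\vec c}\,.
\]
By \eqref{eq:b}, every $c_l$ is at least $w$, and one of them is larger than $w$. So Lemma~\ref{Lm:average}
applies on $\bbR^n$ with $\vec a=(w,\ldots,w)$ and with $\vec c$ in place of $\vec b$. It gives
\begin{equation}\label{eq:beta}
  \|\beta\|_{L^{q'}_*}^t=\|\beta^t\|_{L^w_*}\lesssim\|h^t\|_{w}=\|h\|_{q'}^t .
\end{equation}
Inserting \eqref{eq:alpha} and \eqref{eq:beta} into \eqref{eq:ab} and taking the supremum over
$\|h\|_{q'}\le1$, we obtain $\|Kf\|_q\lesssim\|f\|_{L^{\vec p}}$. \qed

\section{Boundedness of the Riesz Potentials}

\begin{proof}[Proof of Corollary~\ref{Co:Riesz}]
Since $J_{\lambda,D}(F(a\,\cdot))(x)=a^{\lambda-N}(J_{\lambda,D}F)(ax)$ for $a>0$, boundedness forces
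\eqref{eq:homo} with $p_1=\infty$. Assume this relation, and take
$A=\begin{pmatrix}0&I_n\\I_N&D\end{pmatrix}$. Then $A$ and $B=I_N$ are invertible, and
\[
  T_\lambda f(x)\approx\int_{\bbR^N}\frac{f(x,y)}{|y-Dx|^\lambda}\,dy\le J_{\lambda,D}F(x)
  \quad\text{a.e.},\qquad F(y)=\|f(\cdot,y)\|_\infty .
\]
The last inequality is an equality when $f$ does not depend on $x$. Hence $J_{\lambda,D}$ is bounded on
$L^{(p_2,\ldots,p_{m+1})}$ exactly when $T_\lambda$ is bounded on $L^{(\infty,p_2,\ldots,p_{m+1})}$, both with values in
$L^q$, and Theorem~\ref{thm:main} applies.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AB}
D. R. Adams and R. J. Bagby, Translation-dilation invariant estimates for Riesz potentials,
Indiana Univ. Math. J., 23:1051--1067, 1974.

\bibitem{BP}
A. Benedek and R. Panzone, The spaces $L^P$, with mixed norm, Duke Math. J., 28:301--324, 1961.

\bibitem{CS}
T. Chen and W. Sun, Extension of multilinear fractional integral operators to linear operators on
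mixed-norm Lebesgue spaces, arXiv:1902.04527, 2019.

\bibitem{CS2}
T. Chen and W. Sun, Hardy--Littlewood--Sobolev inequality on mixed-norm Lebesgue spaces,
arXiv:1912.03712, 2019.

\bibitem{Fl}
T. M. Flett, On the rate of growth of mean values of holomorphic and harmonic functions,
Proc. London Math. Soc. (3), 20:749--768, 1970.

\bibitem{Fr}
J. Franke, On the spaces $F^s_{pq}$ of Triebel--Lizorkin type: pointwise multipliers and spaces on domains,
Math. Nachr., 125:29--68, 1986.

\bibitem{Gr}
L. Grafakos, Classical Fourier Analysis, 2nd ed., Springer, New York, 2008.

\bibitem{HL}
G. H. Hardy and J. E. Littlewood, Some properties of fractional integrals. II,
Math. Z., 34:403--439, 1932.

\bibitem{Ho}
L. H\"ormander, Estimates for translation invariant operators in $L^p$ spaces,
Acta Math., 104:93--140, 1960.

\bibitem{Ja}
B. Jawerth, Some observations on Besov and Lizorkin--Triebel spaces, Math. Scand., 40:94--104, 1977.

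\bibitem{JS}
J. Johnsen and W. Sickel, A direct proof of Sobolev embeddings for quasi-homogeneous Lizorkin--Triebel
spaces with mixed norms, J. Funct. Spaces Appl., 5:183--198, 2007; arXiv:1702.00972.

\bibitem{KS}
C. E. Kenig and E. M. Stein, Multilinear estimates and fractional integration,
Math. Res. Lett., 6(1):1--15, 1999.

\bibitem{LL}
E. H. Lieb and M. Loss, Analysis, 2nd ed., Amer. Math. Soc., Providence, RI, 2001.

\end{thebibliography}

\end{document}
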